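\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.4cm,vmargin=2.9cm]{geometry}

\newcommand{\NW}{\mathrm{NW}}
\newcommand{\IMM}{\mathrm{IMM}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\sps}{\Sigma\Pi\Sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Limits of Depth Reduction\\ at Depth 3 Over Small Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chillara and Mukhopadhyay proved that, over a fixed finite field, $\sps$ circuits for the iterated matrix multiplication polynomial $\IMM_{n,n}$ and for the Nisan--Wigderson polynomial $\NW_{n,\epsilon}$ have size $2^{\Omega(n\log n)}$. We give a short, self-contained proof of their theorem. We translate the variables by a random point, keep the component of degree $n$, and bound the expected dimension of the derivative space of a single product gate. The proof has no rank threshold, no set of erroneous points and no covering argument.

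The resulting bounds are also stronger. Over every finite field $\fq$, a $\sps$ circuit for $\IMM_{n,n}$ has at least $n^{n-1}/(8q)^{n/2}$ product gates, while $n^{n-1}$ suffice. The same estimate gives the Grigoriev--Karpinski bound for the determinant in a few lines.
\end{abstract}

\section{Introduction}

Gupta, Kamath, Kayal and Saptharishi \cite{gkks} showed that over $\Q$, every polynomial in $\VP$ of degree $n$ in $n^{O(1)}$ variables has a $\sps$ circuit of size $2^{O(\sqrt n\log^{3/2}n)}$. Nothing of this kind holds over a fixed finite field, where Grigoriev and Karpinski \cite{gk} had proved a $2^{\Omega(n)}$ lower bound for the $n\times n$ determinant (see also \cite{gr}). Chillara and Mukhopadhyay \cite{cm} then showed that even the trivial upper bound $2^{O(n\log n)}$ cannot be improved. For each fixed $q\ge3$ they found $\epsilon,\delta\in(0,1)$ such that $\sps$ circuits over $\fq$ for $\IMM_{n,n}$, which is in $\VP$, and for $\NW_{n,\epsilon}$, which is in $\VNP$, have size at least $2^{\delta n\log n}$.

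For \emph{homogeneous} $\sps$ circuits, bounds of this strength have very short proofs over any field. Nisan and Wigderson \cite{nw} introduced the partial derivative method for such circuits, and Kumar, Maheshwari and Sarma \cite{kms} proved a lower bound of $\Omega(n^{d-1}/2^d)$ for the product of $d$ matrices of size $n\times n$.

Without homogeneity the proofs are longer. Following \cite{gk}, the proof in \cite{cm} treats derivatives as functions on $\fq^N$ and splits the gates at a rank threshold. Gates of low rank are reduced using $x^q=x$, and gates of high rank are discarded outside a set of erroneous points. One must then show that the derivatives of the hard polynomial stay independent once these points are removed. In \cite{cm} this is done with downward closed sets of monomials and a covering lemma of Lov\'asz. This last step can be shortened by showing directly that a nonzero combination of derivatives is nonzero at many points, as in the treatment of the permanent that Saptharishi \cite{sap} attributes to Koutis and Srinivasan. The threshold, the erroneous points and the passage to functions remain. Evaluations of derivatives are also the basis of the later depth 5 lower bounds of \cite{ksap,abt}.

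\begin{question}
Can the ordinary derivative count of Nisan and Wigderson, on formal polynomials, handle non-homogeneous $\sps$ circuits over $\fq$?
\end{question}

We show that it can, after one random translation. This proves the main theorem of \cite{cm} in the following sharper form.

\begin{theorem}\label{thm:main}
Let $\fq$ be any finite field, let $n\ge2$ and $\epsilon\in(0,1)$, and put $\gamma=\min\{\epsilon,1-\epsilon\}$. The top fan-in of a $\sps$ circuit over $\fq$ is at least
\[
\frac{n^{\,n-1}}{(8q)^{n/2}}\quad\text{if it computes }\IMM_{n,n},
\qquad
\frac{n^{\,\gamma n-1}}{(8q)^{n/2}}\quad\text{if it computes }\NW_{n,\epsilon}.
\]
In particular, for each $q$ there are $\epsilon,\delta\in(0,1)$ such that both polynomials require $\sps$ circuits of size at least $2^{\delta n\log n}$.
\end{theorem}

For fixed $q$, the first bound is within a factor $2^{O(n)}$ of the number of monomials, and so is the second when $\epsilon\le1/2$. Thus $\delta$ may be taken arbitrarily close to $1$ for $\IMM_{n,n}$ and large $n$, where the proof in \cite{cm} gives $\delta=1/(20q\ln q)$. The field may also grow with $n$, which extends the consequence for depth reduction drawn in \cite{cm}.

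\begin{corollary}
Fix $\eta>0$. Over any field with at most $n^{2-\eta}$ elements, $\IMM_{n,n}$ requires $\sps$ circuits of size $2^{\Omega(n\log n)}$. Over such fields, $\VP$ therefore has no reduction to depth 3 with size $2^{o(n\log n)}$.
\end{corollary}

\subsection*{Proof Idea}

Let $f$ be homogeneous of degree $n$. Replace $X$ by $X+a$ and keep only the terms of degree $n$. This operation leaves $f$ unchanged, whatever the point $a$. It turns a product gate of rank $r$ into a form of degree $n$ in $r$ linear forms, whose derivative space has dimension polynomial in $r$ (for fixed $n$). It turns the gate into zero if more than $n$ of its factors vanish at $a$, and for random $a$ the probability of escaping this decays exponentially in $r$. So the expected dimension is bounded independently of $r$, and linearity of expectation finishes the proof.

The ingredients have the following sources. The measure is from \cite{nw}, and the derivatives we choose for the two polynomials are essentially those of \cite{nw,kms,cm}. That a gate of high rank vanishes to high order at most points is the key observation of \cite{gk}; it is stated in terms of multiplicities in \cite{ksap}. The degree $n$ component of a gate of low rank is analysed in \cite[Section 5]{kms}. Translation followed by taking homogeneous components is used by Kumar and Saraf \cite{ksar} for a different purpose, namely to turn algebraic dependence into functional dependence. What is new here, to our knowledge, is to remove the gates of high rank \emph{formally}, by a translation that costs the hard polynomial nothing, and to treat all ranks by one expectation bound (Lemma~\ref{lem:gate}).

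\section{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:gate} bounds the derivative space of one product gate, and Section~\ref{sec:families} exhibits many derivatives of the two polynomials. Section~\ref{sec:average} combines these to prove Theorem~\ref{thm:main}. Section~\ref{sec:more}, which the main theorem does not need, gives two further consequences, and Section~\ref{sec:conclusion} concludes. No outside result is used in any proof.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Depth 3 Circuits}
Let $X=(x_1,\dots,x_N)$. A $\sps$ circuit of top fan-in $s$ for $f\in\fq[X]$ is an identity of polynomials $f=T_1+\dots+T_s$, where each \emph{product gate} $T_i$ is a product of any number of affine forms over $\fq$. The size of the circuit is its number of nodes, which is at least $s$. The circuit is \emph{homogeneous} if the affine forms have no constant terms. Logarithms are to base $2$.

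\subsubsection*{Partial Derivatives}
We write $\langle\partial^{=j}g\rangle$ for the $\fq$-span of the formal partial derivatives of $g$ of order $j$. Differentiation is linear, so
\begin{equation}\label{eq:subadd}
\dim\langle\partial^{=j}(g+h)\rangle\le\dim\langle\partial^{=j}g\rangle+\dim\langle\partial^{=j}h\rangle .
\end{equation}

\subsubsection*{Translation}
Fix the degree $n\ge1$. For $a\in\fq^N$ and $g\in\fq[X]$, let
\[
\tau_a(g)=\text{the homogeneous component of degree $n$ of }g(X+a).
\]
The map $\tau_a$ is linear. Translating a monomial adds only terms of lower degree, so $\tau_a(f)=f$ whenever $f$ is homogeneous of degree $n$.

\subsection{The Polynomial Families}

The iterated matrix multiplication polynomial is
\[
\IMM_{n,n}=\sum_{i_1,\dots,i_{n-1}\in[n]}\ \prod_{t=1}^{n}x^{(t)}_{i_{t-1}i_t},\qquad\text{where } i_0=i_n=1 .
\]
For a prime power $n$, identify $\F_n$ with $[n]$. The Nisan--Wigderson polynomial, introduced in \cite{kss} and taken here with the parameters of \cite{cm}, is
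\[
\NW_{n,\epsilon}=\sum_{p\in\F_n[z],\ \deg p<\epsilon n}x_{1,p(1)}\,x_{2,p(2)}\cdots x_{n,p(n)} .
\]
Both are multilinear and homogeneous of degree $n$, and we regard them as polynomials over $\fq$.

\section{The Derivative Space of a Product Gate Over Small Fields}\label{sec:gate}

\begin{lemma}\label{lem:gate}
Let $T$ be a product of affine forms over $\fq$, and let $0\le k\le n$. For uniformly random $a\in\fq^N$,
\[
\E_a\ \dim\langle\partial^{=n-k}\,\tau_a(T)\rangle\ \le\ q^k\binom{n+k}{k}.
\]
\end{lemma}

\begin{proof}
Write $T=L_1\cdots L_d$, and let $\ell_j$ be $L_j$ without its constant term. Order the factors so that $\ell_1,\dots,\ell_r$ is a basis of the span of all the $\ell_j$. We have
\[
T(X+a)=\prod_{j=1}^d\bigl(\ell_j(X)+L_j(a)\bigr).
\]

\emph{The dimension is at most $\binom{r+k}{k}$.}
The product is a polynomial in $\ell_1,\dots,\ell_r$, so $\tau_a(T)$ is a form of degree $n$ in $\ell_1,\dots,\ell_r$. By the chain rule, its derivatives of order $n-k$ are forms of degree $k$ in $\ell_1,\dots,\ell_r$. There are at most $\binom{r+k}{k}$ monomials of degree $k$ in $r$ variables.

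\emph{The dimension is zero if many factors vanish.}
Let $Z$ be the number of $j\le r$ with $L_j(a)=0$. Each such $j$ contributes the homogeneous factor $\ell_j$ to the product, so every monomial of $T(X+a)$ has degree at least $Z$. Hence $\tau_a(T)=0$ if $Z>n$.

The expectation is therefore at most $\binom{r+k}{k}\Pr[Z\le n]$, and it remains to show that
\begin{equation}\label{eq:coins}
\binom{r+k}{k}\Pr[Z\le n]\ \le\ q^k\binom{n+k}{k}.
\end{equation}
Since $\ell_1,\dots,\ell_r$ are linearly independent, the values $L_1(a),\dots,L_r(a)$ are independent and uniform in $\fq$. So $Z$ is distributed as the number of heads among $r$ independent coins, each showing heads with probability $1/q$. Toss $r+k$ such coins. Call a set of $k$ coins \emph{good} if all of them show heads and at most $n$ of the other $r$ do. The expected number of good sets is $\binom{r+k}{k}q^{-k}\Pr[Z\le n]$. But good sets consist of heads and exist only when there are at most $n+k$ heads in all, so there are never more than $\binom{n+k}{k}$ of them. This proves \eqref{eq:coins}.
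\end{proof}

\section{Derivative Spaces of the Polynomial Families}\label{sec:families}

Distinct monomials are linearly independent, so it is enough to find many monomials among the derivatives.

\begin{lemma}\label{lem:imm}
For $k=\lfloor n/2\rfloor$, we have $\dim\langle\partial^{=n-k}\,\IMM_{n,n}\rangle\ge n^{n-1}$.
\end{lemma}

\begin{proof}
In a monomial of $\IMM_{n,n}$, the index $i_t$ (for $1\le t<n$) occurs in the factors at positions $t$ and $t+1$. So the $n-k$ factors at odd positions determine the monomial, and so do the $k$ factors at even positions. Differentiating $\IMM_{n,n}$ by the odd factors of one of its $n^{n-1}$ monomials thus leaves exactly the product of the even factors, and these products are distinct.
\end{proof}

\begin{lemma}\label{lem:nw}
For $m=\lceil\epsilon n\rceil$ and $k=\min\{m,n-m\}$, we have $\dim\langle\partial^{=n-k}\,\NW_{n,\epsilon}\rangle\ge n^{k}$.
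\end{lemma}

\begin{proof}
The sum defining $\NW_{n,\epsilon}$ runs over the polynomials $p$ of degree less than $m$. As $n-k\ge m$, the values $p(k+1),\dots,p(n)$ determine $p$. Differentiating by $x_{k+1,p(k+1)},\dots,x_{n,p(n)}$ thus leaves exactly $x_{1,p(1)}\cdots x_{k,p(k)}$. As $k\le m$, interpolation shows that all $n^k$ monomials of this shape occur.
\end{proof}

\section{An Averaging Argument}\label{sec:average}

\begin{theorem}\label{thm:general}
If a homogeneous polynomial $f$ of degree $n$ has a $\sps$ circuit of top fan-in $s$ over $\fq$, then for all $0\le k\le n$,
\[
\dim\langle\partial^{=n-k}f\rangle\ \le\ s\,q^k\binom{n+k}{k}.
\]
\end{theorem}

\begin{proof}
Let $f=T_1+\dots+T_s$. For every $a$ we have $f=\tau_a(f)=\sum_i\tau_a(T_i)$, so by \eqref{eq:subadd},
\[
\dim\langle\partial^{=n-k}f\rangle\le\sum_{i=1}^s\dim\langle\partial^{=n-k}\,\tau_a(T_i)\rangle .
\]
Average over $a$ and apply Lemma~\ref{lem:gate}.
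\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Lemmas~\ref{lem:imm} and~\ref{lem:nw} we have $k\le n/2$, so $q^k\binom{n+k}{k}\le q^k2^{n+k}\le(8q)^{n/2}$. In Lemma~\ref{lem:nw} we also have $k\ge\gamma n-1$. Theorem~\ref{thm:general} now gives both displayed bounds.

For fixed $q$ and $\epsilon$ and any $0<\delta<\gamma$, both bounds exceed $n^{\delta n}=2^{\delta n\log n}$ once $n$ is large. Decreasing $\delta$ takes care of the finitely many remaining $n$, since each of these circuits has at least two nodes. Taking, say, $\epsilon=1/3$ makes $\delta$ depend on $q$ alone.
\end{proof}

\section{The Determinant and Homogeneous Circuits}\label{sec:more}

Theorem~\ref{thm:general} also contains the bound of \cite{gk} and its known analogue for the permanent \cite{sap}.

\begin{corollary}
A $\sps$ circuit over $\fq$ for the $n\times n$ determinant or permanent has top fan-in at least $2^{\lfloor n/(4q)\rfloor}$.
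\end{corollary}

\begin{proof}
Let $k=\lfloor n/(4q)\rfloor$; we may assume $k\ge1$. Up to sign, the derivatives of order $n-k$ include the determinants (respectively, permanents) of all $\binom nk^2$ submatrices of size $k\times k$. No two of these share a monomial, so they are linearly independent. Since $k\le n/2$, we have $\binom{n+k}{k}\le2^k\binom nk$. Theorem~\ref{thm:general} gives
\[
s\ \ge\ \binom nk\Big/(2q)^k\ \ge\ \Bigl(\frac{n}{2qk}\Bigr)^k\ \ge\ 2^k.\qedhere
\]
\end{proof}

Counting products instead of derivatives shows that, over a small field, non-homogeneity saves at most a factor exponential in the degree.

\begin{theorem}\label{thm:hom}
If a homogeneous polynomial $f$ of degree $n$ has a $\sps$ circuit of top fan-in $s$ over $\fq$, then it has a homogeneous $\sps$ circuit of top fan-in at most $(4q)^n s$ over $\fq$.
\end{theorem}

\begin{proof}
In the notation of the proof of Lemma~\ref{lem:gate}, $\tau_a(T)$ is a linear combination of at most $\binom{r+n}{n}$ products of $n$ linear forms, and it is zero if $Z>n$. By \eqref{eq:coins} with $k=n$, the expected number of products needed is at most $q^n\binom{2n}{n}\le(4q)^n$. So for some $a$, the identity $f=\sum_i\tau_a(T_i)$ gives a homogeneous circuit with at most $(4q)^ns$ product gates.
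\end{proof}

\section{Conclusion}\label{sec:conclusion}

Chillara and Mukhopadhyay asked whether the determinant requires $\sps$ circuits of size $2^{\Omega(n\log n)}$ over a fixed finite field. Theorem~\ref{thm:general} cannot settle this, because the derivative space of the determinant has dimension only $2^{O(n)}$. However, Theorem~\ref{thm:hom} shows that their question is equivalent to the same question for homogeneous $\sps$ circuits. It would also be interesting to know whether $\IMM_{n,n}$ still requires size $2^{\Omega(n\log n)}$ over fields of small characteristic with $n^2$ or more elements, where Theorem~\ref{thm:main} gives nothing.

\end{document}
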